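\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_q}

\begin{document}
\title[Extension theorems by a dimension count]
{Extension Theorems for Finite Field Paraboloids by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^p-L^4$ extension theorem of Iosevich
and Koh for the paraboloid in $\F^d$, $d\ge4$ even, including the endpoint
$p=\frac{4d}{3d-2}$ due to A.~Lewko and M.~Lewko. The additive quadruples
are counted by applying H\"older's inequality once and asking whether $d/2$
vectors are linearly independent. The proof needs no Gauss sums, incidence
theorems or induction, and it bounds the operator norm by $3$ for all such
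$d$ and all odd $q$. We also recover the $L^2-L^r$ estimate and the odd
dimensional estimates of Iosevich and Koh. When $d\equiv q\equiv3\pmod4$,
the same count improves their exponent $p$ to the sharp value
$\frac{4d+4}{3d+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euclidean extension problem concerns the integrability of
$(fd\sigma)^\vee$ when $f$ is an $L^p$ function on a curved hypersurface;
see \cite{Ta04} for a survey. Its finite field version was introduced by
Mockenhaupt and Tao (\cite{MT04}). For the paraboloid in $\F^d$, their
Tomas-Stein argument gives $L^p-L^4$ bounds for $p\ge\frac{4d-4}{3d-5}$ when
$d\ge3$. Iosevich and Koh (\cite{IK10}) showed that in even dimensions
$d\ge 4$ the correct range is $p\ge\frac{4d}{3d-2}$, allowing a loss of
$q^\varepsilon$. Their main step is a bound for the number of solutions of
$x+y=z+w$ in a subset $E$ of the paraboloid. They expand this number in
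characters, apply the Cauchy-Schwarz inequality twice, estimate two
successive Gauss sums, and then treat three ranges of $|E|$ separately.

A.~Lewko and M.~Lewko (\cite{LL12}) removed the factor $q^\varepsilon$ by
making this argument bilinear. Iosevich, Koh and Lewko (\cite{IKL20}) later
proved a stronger bound for the number of quadruples, which also implies the
theorem. They divide the quadruples into two classes. One is handled by the
Fourier transform of the sphere of radius zero, and the other by a Galilean
transformation, an inversion and a further character sum. Recently Pham and
Xue (\cite{PX26}) obtained sharp $L^p-L^4$ bounds for spheres in odd
dimensions by combinatorial means. Their tool is a weighted point-hyperplane
incidence theorem (\cite[Proposition 2.2]{PX26}), proved by projection and
induction on the dimension, and it can be applied to even dimensional
paraboloids as well. In each of these approaches one first obtains a bound
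with several terms, which must then be combined with the trivial bound
according to the sizes of the sets.

The aim of this paper is to show that the required inequality can be proved
directly, as a bound with a single term. The key observation is that the
exponent $\frac4p=3-\frac1{d/2}$ comes from a moment of order $d/2$, and that
this moment is controlled by linear algebra. In $\F^{d-1}$, a system of $d/2$
independent linear equations has $q^{(d-2)/2}$ solutions, while $d/2-1$
vectors span at most the same number of points.

Counting incidences through a higher moment is the method of K\H{o}v\'ari,
S\'os and Tur\'an (\cite{KST54}), and the second moment underlies the three
dimensional result in \cite{MT04}. Related sampling and dimension arguments
for points and hyperplanes appear in work of Singer and Sudan (\cite{SS22})
and of Milojevi\'c, Sudakov and Tomon (\cite{MST24}); Theorem 1.1 of the
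latter paper has an exponent of the same shape as ours. The use of pairs of
level sets to reach the endpoint is taken from \cite{LL12}. The passage from
$L^p-L^4$ to $L^2-L^r$ bounds is that of \cite{MT04} and \cite{IK10}, and is
included for completeness.

We now fix notation. Throughout, $q$ is an odd prime power, $\chi$ is a
non-trivial additive character of $\F$, and $n=d-1$. Points of $\F^d$ are
written $x=(\underline x,x_d)$ with $\underline x\in\F^n$. The paraboloid is
$$S=\{x\in\F^d: x_d=\underline x\cdot\underline x\},$$
so a point $x\in S$ is determined by $\underline x$, and $|S|=q^n$. Let
$d\sigma$ be the uniform probability measure on $S$. For
$f:S\to\mathbb C$ and $m\in\F^d$, put
$$(fd\sigma)^\vee(m)=q^{-n}\sum_{x\in S}\chi(x\cdot m)f(x).$$
The norms $\|\cdot\|_p$ and the convolution $*$ always refer to counting
measure, with functions on $S$ extended by zero. Thus
$\|f\|_{L^p(S,d\sigma)}=q^{-n/p}\|f\|_p$. The same letter denotes a set and
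its characteristic function.

\section{The extension constants and statement of results}

Let $R^*(p\to r)$ be the best constant in the inequality
$$\|(fd\sigma)^\vee\|_r\le R^*(p\to r)\,\|f\|_{L^p(S,d\sigma)}.$$
It is non-increasing in both $p$ and $r$, so each theorem below only needs
to be proved at its endpoint.

\subsection{$L^p-L^4$ estimate}
The main result is \cite[Theorem 1]{IK10}, in the endpoint form of
\cite{LL12} and with an absolute constant.

\begin{theorem}\label{main}
Let $d\ge4$ be even. Then
$$R^*(p\to4)\le3\quad\mbox{whenever}\quad p\ge\frac{4d}{3d-2}.$$
\end{theorem}

\subsection{$L^2-L^r$ estimate}
As a consequence we obtain \cite[Theorem 2]{IK10}, again without the factor
$q^\varepsilon$.

\begin{theorem}\label{L2}
Let $d\ge4$ be even. Then
$$R^*(2\to r)\le2\quad\mbox{whenever}\quad r\ge\frac{2d^2}{d^2-2d+2}.$$
\end{theorem}

\begin{remark}
A larger range of $r$ is known (\cite{IKL20}). It depends on a better count
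of quadruples in sets of intermediate size, which Theorem \ref{main} does not
require and which we do not reprove.
\end{remark}

\subsection{Estimates in odd dimensions}
The hypotheses of the next theorem are equivalent to those of
\cite[Theorem 3]{IK10}.

\begin{theorem}\label{odd}
Let $d\ge7$ and $d\equiv q\equiv3\pmod4$. Then
$$R^*(p\to4)\le3\quad\mbox{whenever}\quad p\ge\frac{4d+4}{3d+1},$$
and
$$R^*(2\to r)\le2\quad\mbox{whenever}\quad r\ge\frac{2d^2}{d^2-2d+2}.$$
\end{theorem}

Since $\frac{4d+4}{3d+1}<\frac{4d}{3d-2}$, the first estimate is stronger
than the ones in \cite{IK10} and \cite{LL12}. Its analogue for spheres is the
main result of \cite{PX26}. We are not aware of an earlier proof for
paraboloids with $d\ge7$.

\begin{remark}
The usual subspace example (\cite{MT04}, \cite{IK10}) shows that both ranges
of $p$ are sharp. Put $k=\lfloor\frac{d-2}2\rfloor$ and $\ell=n-k$. Every
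quadratic form over $\F$ in at least three variables has a non-trivial zero
(\cite[Chapter I]{Se73}). If the dot product vanishes on a subspace
$W\subset\F^n$ with $\dim W<k$, then $\dim(W^\perp/W)\ge3$, so $W$ can be
enlarged. Hence there is such a $W$ of dimension $k$. The extension of
$W\times\{0\}\subset S$ equals $q^{-\ell}$ at $q^{\ell+1}$ points, and so
$$R^*(p\to4)\ge q^{\frac\ell p-\frac{3\ell-1}4}.$$
A uniform bound therefore forces $p\ge\frac{4\ell}{3\ell-1}$, which is the
endpoint in both theorems.
\end{remark}

\subsection{Outline}
Section 3 records two standard identities. Theorem \ref{main} is proved in
Section 4, using only the first of them. Sections 5 and 6 contain the proofs
of Theorems \ref{L2} and \ref{odd}.

\section{The orthogonality identities}

The square of $(fd\sigma)^\vee(m)$ is $q^{-2n}\sum_u\chi(u\cdot m)(f*f)(u)$.
Plancherel's theorem therefore gives
\begin{equation}\label{fourth}
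\|(fd\sigma)^\vee\|_4^4=q^{1-3n}\|f*f\|_2^2.
\end{equation}

The second identity is needed only for the $L^2-L^r$ estimates. Let
$K=(d\sigma)^\vee-\delta_0$, where $\delta_0$ is the characteristic function
of the origin.

\begin{lemma}\label{kernel}
We have $K(\underline m,0)=0$ for all $\underline m\in\F^n$. For $t\ne0$,
$$K(\underline m,t)
=c_t\,\chi\Big(-\frac{\underline m\cdot\underline m}{4t}\Big),
\quad\mbox{where}\quad|c_t|=q^{-n/2}.$$
\end{lemma}

\begin{proof}
By definition,
$(d\sigma)^\vee(\underline m,t)=q^{-n}\sum_{\underline x}
\chi(t\,\underline x\cdot\underline x+\underline m\cdot\underline x)$.
The case $t=0$ is the orthogonality of characters. For $t\ne0$, the
substitution $\underline x\mapsto\underline x-\underline m/(2t)$ gives the
formula with $c_t=K(\underline0,t)$. Plancherel's theorem in $\F^n$ shows
that $q^n|c_t|^2=\sum_{\underline m}|K(\underline m,t)|^2=1$.
\end{proof}

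\section{Proof of the $L^p-L^4$ estimate (Theorem \ref{main})}

Put $\ell=\frac d2$, $k=\ell-1$ and $p=\frac{4d}{3d-2}$, so that
\begin{equation}\label{parameters}
n=k+\ell,\qquad \frac4p=3-\frac1\ell,\qquad \ell\ge2.
\end{equation}
Then $\|f\|_{L^p(S,d\sigma)}^4=q^{1-3n+k/\ell}\|f\|_p^4$. In view of
(\ref{fourth}) and the inequality $|f*f|\le|f|*|f|$, our task is to prove that
\begin{equation}\label{goal}
\|f*f\|_2\le9\,q^{\frac k{2\ell}}
\quad\mbox{for all $f\ge0$ on $S$ with $\|f\|_p=1$}.
\end{equation}
For $A,B\subset S$, define
$$\Lambda_4(A,B)=\|A*B\|_2^2
=|\{(x,y,z,w)\in A\times B\times A\times B:x+y=z+w\}|.$$

\begin{lemma}\label{count}
If $A,B\subset S$ and $|A|\le|B|$, then
$$\Lambda_4(A,B)\le2\,q^{k/\ell}\,|A|^{2-1/\ell}\,|B|.$$
\end{lemma}

We first deduce (\ref{goal}), and prove the lemma in the subsection below.
The level sets $E_t=\{x\in S:f(x)>t\}$ satisfy
$$f=\int_0^\infty E_t\,dt,\qquad
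\int_0^\infty t^{p-1}|E_t|\,dt=\frac1p,\qquad |E_t|\le t^{-p}.$$
By (\ref{parameters}), the last inequality gives
$|E_t|^{1-1/\ell}\le t^{2p-4}$. For $0<u<1$ we have $E_t\subset E_{ut}$, so
Lemma \ref{count} yields
$$\|E_t*E_{ut}\|_2^2\le2\,q^{k/\ell}\,t^{2p-4}\,|E_t|\,|E_{ut}|.$$
Write $f*f=2\iint_{0<s<t}E_t*E_s\,ds\,dt$ and substitute $s=ut$. The triangle
inequality, followed by the Cauchy-Schwarz inequality in $t$, gives
\begin{align*}
\|f*f\|_2
&\le2\sqrt2\,q^{\frac k{2\ell}}\int_0^1\!\!\int_0^\infty
t^{p-1}|E_t|^{\frac12}|E_{ut}|^{\frac12}\,dt\,du\\
&\le2\sqrt2\,q^{\frac k{2\ell}}\int_0^1\frac{u^{-p/2}}p\,du
=\frac{4\sqrt2}{p(2-p)}\,q^{\frac k{2\ell}}.
\end{align*}
Since $1<p\le\frac85$, the constant is at most $\frac{25}4\sqrt2<9$. This
proves (\ref{goal}), and with it Theorem \ref{main}.

\subsection{Proof of Lemma \ref{count}}
For $x,y,z\in S$, expanding the equation of the paraboloid shows that
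\begin{equation}\label{angle}
x+y-z\in S\iff
(\underline z-\underline x)\cdot(\underline z-\underline y)=0.
\end{equation}
Let $N(x,y)$ be the number of $z\in A$ satisfying this condition. Then
$$\Lambda_4(A,B)\le\sum_{x\in A}\sum_{y\in B}N(x,y).$$
Fix $x\in A$. The moment $\sum_{y\in B}N(x,y)^\ell$ is the number of tuples
$(y,z_1,\dots,z_\ell)\in B\times A^\ell$ such that
\begin{equation}\label{system}
(\underline z_i-\underline x)\cdot(\underline z_i-\underline y)=0,
\qquad i=1,\dots,\ell.
\end{equation}
These tuples are of two kinds.

\smallskip
(i) \emph{The vectors $\underline z_i-\underline x$ are linearly independent.}
Once $z_1,\dots,z_\ell$ are chosen, (\ref{system}) is a linear system of rank
$\ell$ for $\underline y\in\F^{k+\ell}$, so it has $q^k$ solutions. There are
at most $q^k|A|^\ell$ such tuples.

\smallskip
(ii) \emph{Some $\underline z_i-\underline x$ lies in the span of the other
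$\ell-1$ vectors.} Once $i$, $y$ and the points $z_j$ with $j\ne i$ are
chosen, at most $q^{\ell-1}=q^k$ choices remain for $z_i$. There are at most
$\ell q^k|A|^{\ell-1}|B|$ such tuples.

\smallskip
Since $|A|\le|B|$ and $\ell+1\le2^\ell$, it follows that
\begin{equation}\label{moment}
\sum_{y\in B}N(x,y)^\ell\le2^\ell q^k|A|^{\ell-1}|B|.
\end{equation}
By H\"older's inequality,
$\sum_{y\in B}N(x,y)\le2q^{k/\ell}|A|^{1-1/\ell}|B|$. Summing over $x\in A$
proves the lemma. \qed

\section{Proof of the $L^2-L^r$ estimate (Theorem \ref{L2})}

Let $p=\frac{4d}{3d-2}$ and $r=\frac{2d^2}{d^2-2d+2}$. In this section we use
only that $d\ge4$ and $R^*(p\to4)\le3$.

The composition of the extension operator with its adjoint is the map
$g\mapsto g*(d\sigma)^\vee=g+g*K$, and its norm from $L^{r'}$ to $L^r$ equals
$R^*(2\to r)^2$. As $\|g\|_r\le\|g\|_{r'}$, the theorem will follow from
\begin{equation}\label{TT}
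\|g*K\|_r\le3\|g\|_{r'}.
\end{equation}
Convolution with $K$ has the real Fourier multiplier $qS(x)-1$. Hence it is
self-adjoint, and
\begin{equation}\label{two}
\|g*K\|_2\le q\|g\|_2.
\end{equation}
We show below that
\begin{equation}\label{four}
\|g*K\|_4\le3q^{1-\frac d4}\|g\|_p.
\end{equation}
By duality, the same bound holds from $L^{4/3}$ to $L^{p'}$. By the
Riesz-Thorin theorem it also holds halfway between these two estimates, that
is, from $L^{s'}$ to $L^s$ with $s=\frac{4d}{d+1}$. Interpolate this last
bound, with weight $\frac4d$, against (\ref{two}). Since
$$\frac4d\cdot\frac1s+\Big(1-\frac4d\Big)\frac12=\frac1r
\qquad\mbox{and}\qquad
\big(3q^{1-\frac d4}\big)^{\frac4d}\,q^{1-\frac4d}=3^{\frac4d}\le3,$$
we obtain (\ref{TT}).

\subsection{Proof of the estimate (\ref{four})}
Suppose first that $g$ is supported on the hyperplane $m_d=0$, and put
$G(x)=g(\underline x,0)$ for $x\in S$. By Lemma \ref{kernel}, $g*K$ vanishes
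on this hyperplane, while for $t\ne0$,
\begin{align*}
|g*K(\underline m,t)|
&=q^{-\frac n2}\Big|\sum_{x\in S}G(x)\,
\chi\Big(\frac{2\,\underline m\cdot\underline x
-\underline x\cdot\underline x}{4t}\Big)\Big|\\
&=q^{\frac n2}\Big|(Gd\sigma)^\vee
\Big(\frac{\underline m}{2t},-\frac1{4t}\Big)\Big|.
\end{align*}
The map $(\underline m,t)\mapsto(\frac{\underline m}{2t},-\frac1{4t})$ is
injective, so $\|g*K\|_4\le3q^{\frac n2-\frac np}\|g\|_p$. By translation,
the same holds if $g$ is supported on any hyperplane $m_d=a$.

A general $g$ is the sum of its restrictions $g_a$ to these $q$ hyperplanes,
and $\sum_a\|g_a\|_p\le q^{1-\frac1p}\|g\|_p$ by H\"older's inequality. Since
$\frac n2-\frac np+1-\frac1p=1-\frac d4$, the estimate (\ref{four}) follows.
\qed

\section{Proof of the estimates in odd dimensions (Theorem \ref{odd})}

Now put $\ell=\frac{d+1}2\ge4$, $k=\ell-2$ and $p=\frac{4d+4}{3d+1}$. The
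relations (\ref{parameters}) still hold. The only step of Section 4 that
changes is the count (ii), because $\ell-1$ vectors may now span $q^{k+1}$
points. We recover the extra factor of $q$ by using the equation
(\ref{system}) for $z_i$, which was ignored in that count. The following
lemma is standard; compare \cite[Section 2.2]{PX26}.

\begin{lemma}\label{quadric}
Let $d\equiv q\equiv3\pmod4$ and $b\in\F^n$. A subspace $V\subset\F^n$ of
dimension at most $k+1$ contains at most $2q^k$ solutions of
$v\cdot v=v\cdot b$.
\end{lemma}

\begin{proof}
We may assume that $\dim V=k+1=n/2$, which is odd. Suppose that the dot
product vanishes on $V\times V$, and extend a basis of $V$ to a basis of
$\F^n$. The Gram matrix has the form
$\left(\begin{smallmatrix}0&M\\M^T&*\end{smallmatrix}\right)$, with
determinant $-(\det M)^2$. But the Gram determinant of any basis is a
non-zero square, whereas $-1$ is not a square in $\F$. This contradiction and
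polarization give a vector $e\in V$ with $e\cdot e\ne0$. On each of the $q^k$
lines in $V$ parallel to $e$, the equation is quadratic with leading
coefficient $e\cdot e$, so it has at most two solutions.
\end{proof}

In the count (ii), choose $i$, $y$ and the points $z_j$ with $j\ne i$ as
before. The vector $v=\underline z_i-\underline x$ then lies in a fixed
subspace of dimension at most $k+1$, and (\ref{system}) says that
$v\cdot v=v\cdot(\underline y-\underline x)$. By Lemma \ref{quadric}, at most
$2q^k$ choices remain for $z_i$. Together with (i), this gives
$$\sum_{y\in B}N(x,y)^\ell\le(2\ell+1)\,q^k|A|^{\ell-1}|B|.$$
As $2\ell+1\le2^\ell$, we again have (\ref{moment}), and hence Lemma
\ref{count}, for the present values of $k$ and $\ell$. The rest of Section 4
used only that lemma and (\ref{parameters}), so
$$R^*\Big(\frac{4d+4}{3d+1}\to4\Big)\le3.$$
In particular $R^*(\frac{4d}{3d-2}\to4)\le3$, and Section 5 gives the second
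assertion of Theorem \ref{odd}. \qed

\end{document}
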